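\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lat}{\mathbb L}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\I}{\mathcal I}
\newcommand{\En}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Bad}{\mathcal B}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}

\title[The range of a random walk without renormalization]{The range of a random walk in a torus and random interlacements, without renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simple random walk makes at least $uN^d$ steps in a torus of side $N$ and dimension $d\ge3$. We give a short, self-contained proof that large distances in its range are comparable to those in the torus, and that the range has mixing time $O(N^2)$. The same argument bounds the heat kernel on random interlacements. This recovers the three main theorems of Procaccia and Shellef, without their iterated logarithms. All three follow from one estimate on the cost of the detours needed to follow a straight line inside the range.
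\end{abstract}

\maketitle

\section{Introduction}

Run a simple random walk on the discrete torus of side $N$, in dimension $d\ge3$, for $uN^d$ steps or more, and keep the vertices and edges it has used. Is this graph, the \emph{range}, as easy to cross and as quick to mix on as the torus? For supercritical Bernoulli percolation the analogous questions were answered by Antal and Pisztora \cite{AP}, Benjamini and Mossel \cite{BM}, and Mathieu and Remy \cite{MR}. The range is harder to handle because its correlations decay slowly.

Procaccia and Shellef \cite{PS} answered both questions up to a factor $\log^{(k)}N$, the $k$-fold iterated logarithm, simultaneously for all times $t\ge uN^d$. They also obtained a heat kernel bound on random interlacements. Their proof builds a hierarchy of good boxes and carries an isoperimetric inequality through it.

The correction has since been removed. \v Cern\'y and Popov \cite{CP} did so for distances, at the single time $uN^d$ and above an unspecified power of $\log N$. The heat kernel was treated by Procaccia, Rosenthal and Sapozhnikov \cite{PRS} and by Sapozhnikov \cite{Sa}, through multiscale renormalization. \v Cern\'y and Sapozhnikov \cite{CS} proved that the mixing time at time $uN^d$ is of order $N^2$ with probability $1-Ce^{-(\log N)^2}$. Their proof combines the isoperimetric inequality of \cite{Sa}, the renormalization estimates of \cite{DRS}, the coupling of \cite{CT} and the local connectivity argument of \cite{CP}. The proof below needs none of these inputs. Its only probabilistic inputs are Gaussian estimates for simple random walk on $\Z^d$ and, for the heat kernel, the basic description of random interlacements.

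Here is the idea. Send each lattice site to a nearest vertex of the range, and let $W(x)$ measure the length of the detours that replace the lattice edges at $x$. We show that any fixed power of $W$ has bounded average on every long segment. For the first power, this is the distance bound. For the power $d+2$, two applications of Cauchy--Schwarz give a Poincar\'e inequality in every large cube, which is enough for the mixing time and the heat kernel. No isoperimetric inequality is used or proved.

To control $W$, cut the walk into \emph{rounds} of $2N^2$ steps. A set $U$ in a box of radius $r$ is hit in a given round with probability at least of order $|U|^{1-2/d}N^{2-d}$, and can then gain order $r^2$ points. At this rate it fills a fraction $\eta$ of the box within order $\eta^{2/d}N^{d-2}$ rounds, which we can afford when $\eta$ is small. A round is allowed to help only the last box it visits. With this rule one supermartingale treats many boxes at once, and no decoupling inequality is needed.

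Several ingredients come from earlier work. Growing a set by the walks that hit it is the method of \cite[Section 5]{PS}, \cite{RS} and \cite{CP}, and the hitting estimates of Appendix~\ref{app:rw} are standard in those papers. Treating all times at once through the first appearance of each vertex is from \cite[Lemma 5.11]{PS}. Projecting to the nearest vertex and summing local costs along a line appear in \cite{CP}, and R\'ath and Sapozhnikov \cite{RS} average deformed rays to prove transience. Transferring functions from a cluster to the lattice is in the spirit of Armstrong and Dario \cite{AD}, and dominating a weighted lattice energy by the true one is in the spirit of Mourrat and Otto \cite{MO}. The path method, and the passage from local Poincar\'e inequalities to heat kernel decay, are classical \cite{DS,DSC}. Our contribution is the many-box estimate of Lemma~\ref{lem:join}, and the observation that the resulting bound along lines can replace isoperimetry altogether.

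Section~\ref{sec:mix} is deterministic. Sections~\ref{sec:good} and~\ref{sec:count} contain the probability and can be read independently of it. Random interlacements are treated in Section~\ref{sec:ri} and distances in Appendix~\ref{app:dist}.

\section{Result and notation}

Fix $d\ge3$ and $u>0$. Let $S$ be a simple random walk from $0$ on $\T=(\Z/N\Z)^d$. The \emph{trace} of a collection of paths is the graph of the vertices they visit and the edges they traverse. Write $S[a,b]$ for the trace of $(S(s))_{a\le s\le b}$, and $\R_N(t)$ for the trace of $(S(s))_{0\le s<t}$. Graph distance in $G$ is denoted by $d_G$.

\begin{theorem}\label{thm:dist}
There is a $C$ such that for all large $N$, with probability at least $1-1/N$,
\[
d_{\R_N(t)}(x,y)\le C\bigl(d_\T(x,y)+(\log N)^{3d+6}\bigr)
\quad\text{for all }t\ge uN^d\text{ and }x,y\in\R_N(t).
\]
\end{theorem}

Let $P$ be the kernel of the lazy random walk on a finite connected graph $G$, and $\mu$ its stationary law. The uniform mixing time $\tau(G)$ is the least $s$ such that $|P^s(x,y)/\mu(y)-1|\le1/4$ for all $x,y$.

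\begin{theorem}\label{thm:mix}
There are $C,\delta>0$ such that for all large $N$,
\[
\PP\Bigl[\max_{t\ge uN^d}\tau(\R_N(t))\le CN^2\Bigr]\ge1-e^{-N^\delta}.
\]
\end{theorem}

Let $\I^u$ be the random interlacement graph at level $u$ (see Appendix~\ref{app:ri}).

\begin{theorem}\label{thm:heat}
There is a $C$ such that almost surely on $\{0\in\I^u\}$, the simple random walk $X$ on $\I^u$ started at $0$ satisfies $\PP^u_0[X_n=0]\le Cn^{-d/2}$ for all large $n$.
\end{theorem}

Since $3d+6\le5d$ and $\log^{(k)}N\to\infty$, these statements contain Theorems 2.1, 2.2 and 2.3 of \cite{PS}. The stretched exponential rate in Theorem~\ref{thm:mix} is one that, as noted in \cite{CS}, the method of that paper does not give.

\subsection{Graph and box notation}
We work in a lattice $\Lat$ with a distinguished region $\Lambda$. Either $\Lat=\Lambda=\T$, or $\Lat=\Z^d$ and $\Lambda=B(0,N)$. Here $B(x,r)$ is the closed ball for the $\ell^\infty$ distance $|x-y|$ of $\Lat$. Adjacency in $\Lat$ is written $x\sim y$. A \emph{segment} is a set of consecutive sites on a line parallel to an axis. A \emph{cube of side $n$} is a product of $d$ intervals of $n$ sites each. Graphs are identified with their vertex sets when convenient.

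\subsection{Regular graphs}
Let $G$ be a nonempty subgraph of $\Lat$. For $x\in\Lat$ let $\pi(x)$ be a vertex of $G$ that minimizes $|x-\pi(x)|$, and put
\[
W(x)=W_G(x)=1+|x-\pi(x)|+\max_{y\sim x}d_G(\pi(x),\pi(y)).
\]

\begin{definition}
$G$ is \emph{$(p,K,n_0)$-regular} if $\sum_{x\in I}W(x)^p\le K|I|$ for every segment $I\subset\Lambda$ with $|I|\ge n_0$.
\end{definition}

Adding edges between existing vertices cannot increase $W$. Our proofs therefore apply equally to the subgraphs induced by the visited vertices.

\subsection{Constants}
Throughout, $\alpha=1-2/d$, so that $1/3\le\alpha<1$. Positive constants $c,C$ may change from line to line. They and the meaning of ``large $N$'' depend only on $d$, $u$ and, where these occur, $p$, $K$ and $v$. Numbered constants stay fixed.

\section{Mixing bound}\label{sec:mix}

In this section $N$ is large, $n_0=\lfloor N^{1/(d+2)}\rfloor$, and $G\subset\Lat$ is a deterministic $(d+2,K,n_0)$-regular graph with no isolated vertices. On the torus such a graph is connected, because $W$ is finite.

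\begin{theorem}\label{thm:det}
If $\Lat=\T$, then $\tau(G)\le CN^2$. If $\Lat=\Z^d$ and $0\in G$, then simple random walk on $G$ started at $0$ is at $0$ at time $2N$ with probability at most $CN^{-d/2}$.
\end{theorem}

We first transfer the Poincar\'e inequality from the lattice to $G$. For $f:G\to\mathbb R$ let $\En(f)=\sum_e|\nabla f(e)|^2$, the sum being over the edges of $G$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to counting measure on $G$.

\begin{lemma}\label{lem:nash}
If $n_0\le n\le N$ and $f:G\to\mathbb R$ vanishes outside $\Lambda$, then
\begin{equation}\label{eq:nash}
\|f\|_2^2\le Cn^2\En(f)+Cn^{-d}\|f\|_1^2.
\end{equation}
On the torus we also have $\min_a\|f-a\|_2^2\le CN^2\En(f)$.
\end{lemma}

\begin{proof}
Extend $f$ to $\Lat$ by $\tilde f=f\circ\pi$, and for $x\in\Lambda$ set
\[
\D(x)=W(x)^{-d-2}\sum_{y\sim x}(\tilde f(x)-\tilde f(y))^2.
\]
A geodesic of $G$ from $\pi(x)$ to $\pi(y)$ has at most $W(x)$ edges. Each such edge $e$ satisfies $1+|x-e|\le W(x)$, where $|x-e|$ is the distance from $x$ to its nearer endpoint. Cauchy--Schwarz along the geodesic gives
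\[
\D(x)\le2d\sum_e(1+|x-e|)^{-d-1}|\nabla f(e)|^2,
\]
and therefore
\begin{equation}\label{eq:energy}
\sum_{x\in\Lambda}\D(x)\le C\En(f).
\end{equation}

Let $Q\subset\Lambda$ be a cube of side $n$. For $x,y\in Q$, let $\gamma_{xy}$ be the lattice path in $Q$ that corrects the coordinates one after another. It is covered by $d$ segments of $Q$ with $n$ sites each. By Cauchy--Schwarz and regularity,
\[
(\tilde f(x)-\tilde f(y))^2\le\sum_{z\in\gamma_{xy}}W(z)^{d+2}\sum_{z\in\gamma_{xy}}\D(z)\le dKn\sum_{z\in\gamma_{xy}}\D(z).
\]
A site lies on at most $dn^{d+1}$ of these paths, so
\begin{equation}\label{eq:pairs}
\sum_{x,y\in Q}(\tilde f(x)-\tilde f(y))^2\le Cn^{d+2}\sum_{z\in Q}\D(z).
\end{equation}

By regularity, $W\le2K$ on at least half of $Q$. All but $Cn^{d-1}$ of these sites are mapped into $Q$ by $\pi$, and at most $(4K+1)^d$ of them share an image. Hence $|G\cap Q|\ge cn^d$. Let $a_Q$ be the average of $f$ on $G\cap Q$. Since $\tilde f=f$ on $G$, \eqref{eq:pairs} yields
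\begin{equation}\label{eq:poincare}
\sum_{x\in G\cap Q}(f(x)-a_Q)^2=\frac1{2|G\cap Q|}\sum_{x,y\in G\cap Q}(f(x)-f(y))^2\le Cn^2\sum_{z\in Q}\D(z).
\end{equation}
Taking $Q=\T$ and using \eqref{eq:energy} proves the last assertion. For \eqref{eq:nash}, note that $\sum_{G\cap Q}f^2$ exceeds the left side of \eqref{eq:poincare} by
\[
|G\cap Q|\,a_Q^2\le Cn^{-d}\Bigl(\sum_{G\cap Q}|f|\Bigr)^2.
\]
Now sum over a cover of $\Lambda$ by cubes of side $n$ in which each site is covered at most $2^d$ times, and use \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
On the torus let $x\in G$ be arbitrary and $s_*=N^2$. On $\Z^d$ let $x=0$ and $s_*=N$. With $P$ the lazy kernel of $G$, put
\[
f_s(y)=\frac{P^s(x,y)}{\deg y},\qquad h_s=\sum_yf_s(y)^2\deg y=\frac{P^{2s}(x,x)}{\deg x}.
\]
The operator $P$ is self-adjoint on $\ell^2(\deg)$ with spectrum in $[0,1]$, and $f_{s+1}=Pf_s$. Thus
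\[
h_s-h_{s+1}=\langle f_s,(1-P^2)f_s\rangle\ge\langle f_s,(1-P)f_s\rangle=\tfrac12\En(f_s).
\]
For $j\le s_*$ the function $f_j$ vanishes outside $\Lambda$ and $\|f_j\|_1\le1$. So \eqref{eq:nash} gives $h_j\le C_1n^2(h_j-h_{j+1})+C_1n^{-d}$. Averaging over $s\le j<2s$ and using that $h$ is nonincreasing, we get
\[
h_{2s}\le C_1\frac{n^2}{s}h_s+C_1n^{-d}\qquad(2s\le s_*,\ n_0\le n\le N).
\]
Fix $\varepsilon\in(0,1)$ with $C_1\varepsilon^2\le2^{-d}$, and let $s_1$ be the least power of two with $\varepsilon\sqrt{s_1}\ge n_0$. For $s_1\le s\le s_*/2$, the choice $n=\lfloor\varepsilon\sqrt s\rfloor$ shows that $a(s)=s^{d/2}h_s$ satisfies $a(2s)\le a(s)/2+C$. As $a(s_1)\le s_1^{d/2}$, iteration gives
\[
a(s)\le C+s_1^{1+d/2}/s\le C+CN/s
\]
for all powers of two $s\in[s_1,s_*]$. The largest of them is at least $s_*/2\ge N/2$. Hence
\begin{equation}\label{eq:diag}
h_{s_*}\le Cs_*^{-d/2}.
\end{equation}

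On the torus, $\phi_x=P^{N^2}(x,\cdot)/\mu-1$ has $\mu$-mean zero. Its squared norm in $L^2(\mu)$ is at most $2dN^dh_{N^2}\le C$. By the last assertion of Lemma~\ref{lem:nash}, the spectral gap of $P$ is at least $cN^{-2}$. Therefore
\[
\bigl|P^{2N^2+j}(x,y)/\mu(y)-1\bigr|=|\langle\phi_x,P^j\phi_y\rangle_\mu|\le Ce^{-cj/N^2},
\]
and $\tau(G)\le CN^2$.

On $\Z^d$, let $q_j$ be the return probability of the nonlazy walk at time $j$. By the spectral theorem, $q_{2j}$ is nonincreasing in $j$. In $2N$ steps the lazy walk moves an even number of times with probability $1/2$. Hence $q_{2N}\le2P^{2N}(0,0)\le4dh_N$, and \eqref{eq:diag} finishes the proof.
\end{proof}

\section{Goodness of random walk range}\label{sec:good}

\subsection{Rounds and sparse sets}
A sequence of \emph{rounds} is a sequence $Y_1,\dots,Y_M$ of random paths in $\Lat$, each starting in $\Lambda$ and making $2N^2$ steps, such that $Y_i$ is a simple random walk given $Y_1,\dots,Y_{i-1}$ and $Y_i(0)$. In this section $F$ is the trace of $M\ge vN^{d-2}$ rounds, where $v>0$ is fixed. The integer $r$ satisfies $r_0\le r\le N/10$, with $r_0$ a sufficiently large constant. Write $b_x=B(x,3r)$.

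We use the following hitting estimates, proved in Appendix~\ref{app:rw}. In them $\tau_D$ is the first time $\ge0$ at which a simple random walk on $\Lat$ is in $D$.

\begin{lemma}\label{lem:hit}
Let $s\le N$ be a sufficiently large integer and let $D\subset B(y,6s)$.
\begin{enumerate}
\item[(i)] $\PP_y[\tau_D<s^2]\ge c|D|^\alpha s^{2-d}$.
\item[(ii)] If $|D|\ge s^d$, then with probability at least $c_1$ the walk from $y$ visits at least $c_1s^2$ points of $D$ before time $s^2$. Here $c_1\in(0,1)$ is a constant.
\item[(iii)] $\PP_y[\tau_{B(x,s)}\le2N^2]\le C(s/|x-y|)^{d-2}$ for all $x\ne y$.
\end{enumerate}
\end{lemma}

Call $J\subset\Lambda$ \emph{$r$-sparse} if $\sum_{x'\in J\setminus\{x\}}r/|x-x'|\le c_2$ for every $x\in J$. By (iii), we can fix $c_2>0$ so small that for $r$-sparse $J$ the boxes $b_x$, $x\in J$, are disjoint and
\begin{equation}\label{eq:escape}
\PP_y\bigl[\tau_{b_{x'}}>2N^2\text{ for all }x'\in J\setminus\{x\}\bigr]\ge\tfrac12\qquad(x\in J,\ y\in b_x).
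\end{equation}

\subsection{Joining sets in many boxes}
We say that two sets are \emph{joined} if $F$ contains a path of length at most $2r^d$ from one to the other. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:join}
Let $J$ be $r$-sparse. For each $x\in J$ fix sets $A_x,A'_x\subset b_x$ with $r$ points each. Then
\[
\PP[\text{for no }x\in J\text{ are }A_x\text{ and }A'_x\text{ joined}]\le\exp(-c|J|r^\alpha).
\]
\end{lemma}

\begin{proof}
Let $\kappa=\lceil\eta r^{d-2}\rceil\le r^{d-2}$, where the constant $\eta\in(0,1)$ is chosen below. Each $x\in J$ carries a counter $k_x$ and a set $U_x\subset b_x$, initially $0$ and $A_x$. We reveal the rounds in order. A round \emph{succeeds} for $x$ in the following cases.
\begin{itemize}
\item $k_x<\kappa$, the round hits $U_x$ before time $N^2$, and in fewer than $r^2$ steps from the first hit it visits $\lceil c_1r^2\rceil$ points of $b_x\setminus U_x$.
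\item $k_x=\kappa$, the round hits $A'_x$ before time $N^2$, and in fewer than $r^2$ steps from the first hit it reaches $U_x$.
\end{itemize}
A success is completed at a stopping time smaller than $2N^2$, at which the round is in $b_x$. The round is \emph{credited} to $x$ if it succeeds for $x$ and afterwards visits no other box $b_{x'}$, $x'\in J$. Thus a round is credited to at most one site. When it is credited to $x$, we increase $k_x$ by one and, in the first case, add the $\lceil c_1r^2\rceil$ new points to $U_x$.

By induction, each point of $U_x\setminus A_x$ is connected to $A_x$ by a path in $F$ of length at most $k_xr^2$. So if $k_x$ reaches $\kappa+1$, then $A_x$ and $A'_x$ are joined, and we stop.

Until then $|U_x|=r+k_x\lceil c_1r^2\rceil\le2r^d$, and hence $|b_x\setminus U_x|\ge r^d$. Also $|U_x|\ge c_1\eta r^d$ when $k_x=\kappa$. We apply the strong Markov property to three consecutive parts of a round. The first hit is estimated by Lemma~\ref{lem:hit}(i) with $s=N$. The following $r^2$ steps are estimated with $s=r$, by (ii) if $k_x<\kappa$ and by (i) if $k_x=\kappa$. The rest of the round is estimated by \eqref{eq:escape}. It follows that, given the past, the round is credited to $x$ with probability at least $\lambda_{k_x}$, where
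\[
\lambda_k=c_3(r+kr^2)^\alpha N^{2-d}\quad(0\le k<\kappa),\qquad\lambda_\kappa=c_3(\eta r)^\alpha N^{2-d},
\]
and $c_3$ does not depend on $\eta$. For $\lambda_\kappa$ we used that $(\eta r^d)^\alpha r^{2-d}=\eta^\alpha$. Since $\sum_{1\le k<\kappa}k^{-\alpha}\le C(\eta r^{d-2})^{2/d}=C\eta^{2/d}r^{2\alpha}$,
\begin{equation}\label{eq:budget}
\sum_{k=0}^\kappa\frac1{\lambda_k}\le CN^{d-2}\bigl(\eta^{2/d}+(\eta r)^{-\alpha}\bigr)\le\frac M4,
\end{equation}
provided we choose first $\eta$ small and then $r_0$ large.

Let $\Phi_i$ be the value of $\sum_{x\in J}\sum_{k=k_x}^\kappa1/\lambda_k$ after $i$ rounds, and let $\mathcal U_i$ be the event that we have not stopped by then. A credit to $x$ lowers $\Phi$ by $1/\lambda_{k_x}$. Put $\theta=\lambda_\kappa=\min_k\lambda_k$. The credits are disjoint events, and $1-e^{-a}\ge a/2$ for $a\in[0,1]$. So on $\mathcal U_{i-1}$,
\[
\EE\bigl[e^{\theta(\Phi_i-\Phi_{i-1})}\bigm|Y_1,\dots,Y_{i-1}\bigr]\le1-\sum_{x\in J}\lambda_{k_x}\bigl(1-e^{-\theta/\lambda_{k_x}}\bigr)\le e^{-\theta|J|/2}.
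\]
We have $\Phi_M\ge0$, and $\Phi_0\le|J|M/4$ by \eqref{eq:budget}. Iterating,
\[
\PP[\mathcal U_M]\le\EE[e^{\theta\Phi_M};\mathcal U_M]\le e^{\theta\Phi_0-\theta|J|M/2}\le e^{-\theta|J|M/4}.
\]
Finally, $\theta M\ge c_3v\eta^\alpha r^\alpha$.
\end{proof}

\subsection{Bad sites}
Let $H=(H_t)$ be a deterministic nondecreasing sequence of subgraphs of $\Lat$, possibly empty, all of whose components have at least $N$ vertices. A single graph is regarded as a constant sequence.

\begin{definition}
A site $x\in\Lambda$ is \emph{$r$-bad for $(F,H)$} if $F$ misses $B(x,r)$, or if for some $t$ two vertices of $H_t\cap B(x,2r)$ are at distance more than $3r^d$ in $H_t\cup F$.
\end{definition}

\begin{lemma}\label{lem:bad}
If $J$ is $r$-sparse, then all its sites are $r$-bad for $(F,H)$ with probability at most $\exp(-c|J|r^\alpha)$.
\end{lemma}

\begin{proof}
For each vertex $y$ of $\bigcup_tH_t$, take the first $H_t$ that contains $y$. In it choose a connected subgraph $A(y)$ with $r$ vertices that contains $y$. If $y,z\in B(x,2r)$, then $A(y),A(z)\subset b_x$. If these two sets are joined, then $y$ and $z$ are within distance $2r^d+2r\le3r^d$ in $H_t\cup F$, for every $t$ such that $y,z\in H_t$. Choose also a set $A\subset B(x,r)$ with $r$ points. If $A$ is joined to itself, then $F$ meets $B(x,r)$.

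So if $x$ is $r$-bad, then one of at most $Cr^{2d}$ deterministic pairs of sets in $b_x$ is not joined. A union bound over the choice of one pair for each $x\in J$, together with Lemma~\ref{lem:join}, gives the bound $(Cr^{2d})^{|J|}\exp(-c|J|r^\alpha)$. Increasing $r_0$ absorbs the first factor.
\end{proof}

\section{Counting bad sites}\label{sec:count}

\begin{theorem}\label{thm:reg}
For every integer $p\ge1$ there is a $K$ with the following property. Let $N$ be large, and let $L\ge\log N$ be an integer such that $n_0=L^{3dp+6}\le N/2$. Then with probability at least $1-e^{-L}$, all the graphs $\R_N(t)$, $t\ge uN^d$, are $(p,K,n_0)$-regular.
\end{theorem}

We isolate the counting in a lemma, which will be used again on $\Z^d$.

\begin{lemma}\label{lem:count}
Let $\mathcal G$ be a random family of subgraphs of $\Lat$, and let $\Omega$ be an event with $\PP[\Omega^c]\le e^{-cN}$. Suppose that for $r_0\le r\le N/10$ there are random sets $\Bad^1_r,\Bad^2_r,\Bad^3_r\subset\Lambda$, with union $\Bad_r$, such that:
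\begin{enumerate}
\item[(a)] $\PP[\Omega\cap\{J\subset\Bad^i_r\}]\le\exp(-c|J|r^\alpha)$ for each $i$ and each $r$-sparse $J$;
\item[(b)] on $\Omega$, we have $W_G(x)\le7r^d$ for all $x\in\Lambda\setminus\Bad_r$ and all $G\in\mathcal G$.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:reg} holds for the graphs of $\mathcal G$.
\end{lemma}

\begin{proof}
Put $q=dp$ and $m=L^{3q+2}$, so that $n_0=L^4m$. Let $r_1$ be the power of two in $[L^{7/2},2L^{7/2})$. We may increase $r_0$ and take it to be a power of two. Below, $r$ ranges over the powers of two in $[r_0,r_1]$.

A segment of $\Lambda$ with $n_0$ sites splits into $L^4$ \emph{progressions}, each consisting of $m$ sites with spacing $L^4$. For large $N$ we have $2r_1L^{-4}(1+\log m)\le c_2$, so every subset of a progression is $r$-sparse.

Let $k=\lceil mr^{-q-\alpha}\rceil$. By (a), the probability that $\Omega$ occurs and a given progression contains $k$ sites of $\Bad^i_r$ is at most
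\[
\binom mk e^{-ckr^\alpha}\le\bigl(er^{q+\alpha}e^{-cr^\alpha}\bigr)^k\le e^{-ckr^\alpha/2},
\]
once $r_0$ is large. Moreover, as $\alpha\ge1/3$,
\[
kr^\alpha\ge\max(r^\alpha,mr^{-q})\ge m^{\alpha/(q+\alpha)}\ge L^{1+1/(3q+1)}.
\]
There are at most $CN^d\log L$ choices of the progression, $r$ and $i$, and $L\ge\log N$. So with probability at least $1-e^{-L}$, the event $\Omega$ occurs and each progression has fewer than $mr^{-q-\alpha}$ sites in each $\Bad^i_r$. Assume this. Since $mr_1^{-q-\alpha}\le L^{5/6-q/2}\le1$, the set $\Bad_{r_1}$ is empty.

Let $x\in\Lambda$ and $G\in\mathcal G$. Applying (b) at the least $r$ with $x\notin\Bad_r$, we find
\[
W_G(x)^p\le7^p\Bigl(r_0^q+\sum_r(2r)^q\,\mathbf 1\{x\in\Bad_r\}\Bigr).
\]
A segment $I$ with $n_0$ sites has at most $3n_0r^{-q-\alpha}$ sites in $\Bad_r$. Hence
\[
\sum_{x\in I}W_G(x)^p\le7^pn_0\Bigl(r_0^q+3\cdot2^q\sum_rr^{-\alpha}\Bigr)\le Cn_0.
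\]
A longer segment $I$ is covered by at most $2|I|/n_0$ segments of this size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
By translation invariance we may let $S(0)$ be uniform on $\T$. Put $M=\lfloor uN^{d-2}/7\rfloor$ and $T=2N^2M$. Every graph in the theorem has the form $G=S[0,t]$ with $t\ge3T$.

Let $\Omega$ be the event that $S[T,2T]$ has at least $N$ vertices. By the central limit theorem, in any $2N^2$ steps the first coordinate takes all $N$ values with probability at least $c$. So $\PP[\Omega^c]\le(1-c)^M\le e^{-cN}$. On $\Omega$, let $\Bad^i_r$ be the set of $r$-bad sites for the $i$th of the following pairs:
\[
\begin{array}{lll}
i=1:&F=S[0,T],&H_t=S[T,t]\quad(t\ge3T),\\
i=2:&F=S[T,2T],&H=\varnothing,\\
i=3:&F=S[2T,3T],&H=S[0,2T].
\end{array}
\]
For $i=2$, the graph $F$ is the trace of $M$ rounds. For $i=3$, the same holds given the walk up to time $2T$. For $i=1$, it holds given the walk from time $T$ on, because the reversed path $S(T),S(T-1),\dots,S(0)$ is then a simple random walk. In the cases $i=1,3$ the conditioning determines $H$ and $\Omega$, and on $\Omega$ the graphs of $H$ are connected and have at least $N$ vertices. Thus Lemma~\ref{lem:bad} gives (a).

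To check (b), let $x\notin\Bad_r$ and $G=S[0,t]$. There is a vertex $o\in S[T,2T]\cap B(x,r)$. Every $z\in G\cap B(x,2r)$ lies in $S[0,2T]$ or in $S[T,t]$, and $o$ lies in both. So $d_G(z,o)\le3r^d$. We have $|x-\pi(x)|\le r$, and $|x-\pi(y)|\le r+2\le2r$ for $y\sim x$. Therefore $W_G(x)\le1+r+6r^d\le7r^d$. Now apply Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
In Theorem~\ref{thm:reg} take $p=d+2$ and $L=\lfloor N^{2\delta}\rfloor$, with $\delta>0$ so small that $n_0\le N^{1/(d+2)}$. Regularity persists when $n_0$ is increased, so Theorem~\ref{thm:det} applies to every $\R_N(t)$, $t\ge uN^d$.
\end{proof}

\section{Random interlacements}\label{sec:ri}

Here $\Lat=\Z^d$ and $\Lambda=B(0,N)$. We use facts (I1) and (I2) of Appendix~\ref{app:ri}.

\begin{theorem}\label{thm:regri}
Theorem~\ref{thm:reg} holds with the single graph $\I^u$ in place of the graphs $\R_N(t)$.
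\end{theorem}

\begin{proof}
By (I1), $\I^u=\I_1\cup\I_2\cup\I_3$, where the three graphs come from independent interlacement processes at level $u/3$. Let $\Omega$ be the event that each process has at least $M=\lceil vN^{d-2}\rceil$ trajectories entering $\Lambda$. By (I2) and the Poisson tail bound, $\PP[\Omega^c]\le e^{-cN}$ for a small enough constant $v>0$.

On $\Omega$, take the first $M$ such trajectories of the $i$th process, and let $F_i$ be the trace of their first $2N^2$ steps after entering $\Lambda$. Let $\Bad^i_r$ be the set of $r$-bad sites for $(F_i,\bigcup_{j\ne i}\I_j)$. Given $\Omega$ and the other two processes, $F_i$ is the trace of $M$ rounds, by (I2). All components of $\bigcup_{j\ne i}\I_j$ are infinite. So Lemma~\ref{lem:bad} gives condition (a) of Lemma~\ref{lem:count}.

If $x\notin\Bad_r$, there is a vertex $o\in F_2\cap B(x,r)$. It lies in both $\I_1\cup\I_2$ and $\I_2\cup\I_3$, so it is within distance $3r^d$ in $\I^u$ of every vertex of $\I^u\cap B(x,2r)$. Condition (b) follows as on the torus.
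\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Choose $p$ and $L$ as in the proof of Theorem~\ref{thm:mix}. By Theorem~\ref{thm:regri} and Borel--Cantelli, almost surely $\I^u$ satisfies the hypothesis of Section~\ref{sec:mix} for all large $N$. On $\{0\in\I^u\}$, Theorem~\ref{thm:det} then gives $\PP^u_0[X_{2N}=0]\le CN^{-d/2}$. There are no returns at odd times.
\end{proof}

\appendix

\section{Random walk estimates}\label{app:rw}

We quote two standard facts about the transition probabilities $p_i(z)$ of simple random walk on $\Z^d$. By the local central limit theorem \cite[Chapter 2]{LL}, $p_i(z)+p_{i+1}(z)\ge cs^{-d}$ when $s$ is large, $|z|\le6s$ and $s^2/2\le i\le s^2$. By \cite{HS}, $p_i(z)\le Ci^{-d/2}e^{-c|z|^2/i}$ for all $i\ge1$ and all $z$. The second fact gives
\[
\sum_{i<3N^2}p_i(z)\le C(1+|z|)^{2-d}e^{-c|z|^2/N^2}.
\]
Let $g_k(y,z)$ be the expected number of visits to $z$ before time $k$ by the walk on $\Lat$ from $y$. Summing over time, and on the torus also over the lifts of $z$, we obtain
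\begin{equation}\label{eq:green}
g_{s^2}(y,z)\ge cs^{2-d}\quad\text{if }|y-z|\le6s,\qquad\qquad g_{3N^2}(y,z)\le C(1+|y-z|)^{2-d}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
(i) For any $w$ we have $\sum_{z\in D}(1+|w-z|)^{2-d}\le C|D|^{2/d}$, since the sum is largest when $D$ consists of the sites nearest to $w$. By \eqref{eq:green} and the strong Markov property,
\[
c|D|s^{2-d}\le\sum_{z\in D}g_{s^2}(y,z)\le\PP_y[\tau_D<s^2]\cdot C|D|^{2/d}.
\]

(ii) By (i) for single points, the number of points of $D$ visited before time $s^2$ has mean at least $cs^2$. This number never exceeds $s^2$, so it is at least $cs^2/2$ with probability at least $c/2$.

(iii) We may assume $|x-y|\ge2s$. By \eqref{eq:green}, a walk started in $B(x,s)$ spends expected time at least $cs^2$ there before time $N^2$. Hence
\[
cs^2\,\PP_y[\tau_{B(x,s)}\le2N^2]\le\sum_{z\in B(x,s)}g_{3N^2}(y,z)\le Cs^d|x-y|^{2-d}.\qedhere
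\]
\end{proof}

\section{Distance bound}\label{app:dist}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Apply Theorem~\ref{thm:reg} with $p=1$ and $L=\lceil\log N\rceil$, so that $n_0=L^{3d+6}$ and $e^{-L}\le1/N$. Let $G=\R_N(t)$ be regular and let $x,y\in G$. Connect $x$ to $y$ by a geodesic $\gamma$ of $\T$ made of at most $d$ segments, and extend any segment with fewer than $n_0$ sites to one with $n_0$ sites. Since $\pi(x)=x$ and $\pi(y)=y$,
\[
d_G(x,y)\le\sum_{z\in\gamma}W(z)\le K\bigl(d_\T(x,y)+dn_0\bigr).\qedhere
\]
\end{proof}

\section{Random interlacements notation}\label{app:ri}

The interlacement process at level $u$, constructed by Sznitman \cite{Sz}, is a Poisson process of doubly infinite transient nearest-neighbor trajectories in $\Z^d$, taken modulo time shift. Its intensity is $u$ times a fixed measure. The graph $\I^u$ is the trace of its trajectories. We use only the following facts from \cite[Section 1]{Sz}.
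\begin{enumerate}
\item[(I1)] The superposition of independent processes at levels $u$ and $u'$ is a process at level $u+u'$.
\item[(I2)] The number of trajectories that enter a finite set $\Lambda$ is Poisson with mean $u\operatorname{cap}(\Lambda)$. Given this number, they can be listed so that, from their first entrance into $\Lambda$ on, they are independent simple random walks started from the normalized equilibrium measure of $\Lambda$.
\end{enumerate}
For $\Lambda=B(0,N)$ one has $\operatorname{cap}(\Lambda)\ge cN^{d-2}$ \cite[Section 6.5]{LL}.

\end{document}
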